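\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,inner=2cm,outer=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lee}{\preccurlyeq}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Disc}{\mathrm{Disc}}

\title{The large sieve for Artin characters of cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the mean square of an arbitrary linear form $\sum_{n\leq N}a(n)\lambda_K(n)$, supported on squarefree integers, as $K$ runs over the cubic fields of absolute discriminant at most $X$. Here $\lambda_K(n)$ is the $n$th coefficient of $\zeta_K(s)/\zeta(s)$. Assuming the Generalised Riemann Hypothesis (GRH) for cubic fields, we show that the large sieve constant of this family is $\cO_\epsilon\big((XN)^\epsilon(X+X^{1/3}N^{4/3})\big)$. This is optimal for all $N\leq X^{1/2}$, and is a non-abelian counterpart of Heath-Brown's quadratic large sieve. Unconditionally, we obtain the optimal bound for $N\leq X^{3/8}$.

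The proof uses a self-dual functional equation for Shintani zeta functions twisted by Artin characters. From it we derive an orthogonality relation whose weights are essentially nonnegative, the reason being that $\zeta_K(2/3)<0$.
\end{abstract}

\maketitle

\section{Introduction}

For $X\geq1$, write $\cF(X)$ for the set of isomorphism classes of cubic fields $K$ with $D_K:=\abs{\Disc(K)}\leq X$. Davenport and Heilbronn \cite{DH} showed that $\#\cF(X)$ is asymptotic to a constant multiple of $X$. Each $K$ carries a two-dimensional Artin representation $\rho_K$, with
\begin{equation*}
L(s,\rho_K)=\frac{\zeta_K(s)}{\zeta(s)}=\sum_{n\geq1}\frac{\lambda_K(n)}{n^s}.
\end{equation*}
The large sieve problem for this family is to estimate the least number $\cN(X,N)$ such that
\begin{equation}\label{lsdef}
\sum_{K\in\cF(X)}\Big\lvert\sum_{n\leq N}a(n)\lambda_K(n)\Big\rvert^2\leq\cN(X,N)\sum_{n\leq N}\abs{a(n)}^2
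\end{equation}
for all complex sequences $a$ supported on squarefree integers. Keeping a single $n$, or a single $K$, shows that $\cN(X,N)\gg X+N^{1-\epsilon}$ as soon as $\cF(X)$ is nonempty.

For quadratic fields, the corresponding problem was solved by Heath-Brown \cite{HBquad}, who proved the bound $(XN)^\epsilon(X+N)$. He later treated cubic residue symbols \cite{HBcub}, obtaining a bound which Dunn--Radziwi\l\l{} \cite{DR} showed to be sharp under the GRH. Both of Heath-Brown's arguments use a reciprocity law to interchange the two variables. No such law relates $K$ and $n$ in \eqref{lsdef}.

Two kinds of results apply to cubic fields. The large sieve for general automorphic families, introduced by Duke--Kowalski \cite{DK} and refined by Brumley--Thorner--Zaman \cite{BTZ} and Pascadi--Thorner \cite{PT}, gives the bound $(XN)^\epsilon(N+X^3)$. This is optimal only for very long sums, with $N\geq X^3$. For short sums, one has the P\'olya--Vinogradov inequality of Shankar--S\"odergren--Templier \cite{SST}, which evaluates a smooth sum of the $n$th coefficient over cubic rings with an error $\cO(n^{1+\epsilon})$. Applying it to each term of the square in \eqref{lsdef} costs $N^{3+\epsilon}$, so this approach stops at $N=X^{1/3}$.

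Our first result enlarges the latter range unconditionally.

\begin{theorem}\label{uncondthm}
For $X,N\geq1$, we have
\begin{equation*}
\cN(X,N)\ll_\epsilon(XN)^\epsilon\big(X+N^{8/3}\big).
\end{equation*}
\end{theorem}

The main result of this paper is the following conditional estimate.

\begin{theorem}\label{grhthm}
Assume the GRH for the Dedekind zeta functions of cubic fields. Then, for $X,N\geq1$,
\begin{equation*}
\cN(X,N)\ll_\epsilon(XN)^\epsilon\big(X+X^{1/3}N^{4/3}\big).
\end{equation*}
In particular, $\cN(X,N)=X^{1+o(1)}$ as $X\to\infty$, uniformly for $N\leq X^{1/2}$.
\end{theorem}

\begin{remark}
The length $N=X^{1/2}$ is that of the approximate functional equation of $L(s,\rho_K)$. It is also the point at which Poisson summation in $K$ returns a family of the same size, see Proposition \ref{selfdual}. For quadratic fields this happens at $N=X$, which is exactly how far Heath-Brown's theorem gives the bound $X^{1+\epsilon}$.
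\end{remark}

Since the coefficients are arbitrary, the GRH says nothing about the inner sum in \eqref{lsdef} for an individual field. As an illustration, the number of degree one primes of $K$ above $p$ is $1+\lambda_K(p)$, so Theorem \ref{grhthm} has the following immediate consequence.

\begin{cor}
Assume the GRH as in Theorem \ref{grhthm}. Let $\mathcal P$ be any set of primes not exceeding $X^{1/2}$, and let $\pi_K(\mathcal P)$ count the degree one primes of $K$ lying above a member of $\mathcal P$. Then,
\begin{equation*}
\frac1X\sum_{K\in\cF(X)}\big(\pi_K(\mathcal P)-\#\mathcal P\big)^2\ll_\epsilon X^\epsilon\,\#\mathcal P.
\end{equation*}
\end{cor}

\subsection{Proof overview}
We enlarge the sum in \eqref{lsdef} to one over all cubic orders and open the square. Shintani's functional equation, followed by class field theory, turns a sum over discriminants of size $X$ into a sum of the same shape over discriminants of size $X^*=N^4/X$. These two steps are also combined by Ahlquist \cite[Sections 5 and 7]{Ahl}, who moreover uses the GRH to obtain cancellation among nonmaximal orders. We need an exact identity, which we deduce from O'Dorney's local reflection theorem \cite{OD}. Theorem \ref{uncondthm} follows on bounding the dual sum by means of Rankin--Selberg $L$-functions.

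For Theorem \ref{grhthm}, we do not bound the dual sum. Instead, we move it to the other side and collect the orders lying in each field. This gives, roughly,
\begin{equation}\label{overviewid}
\sum_KW_K\Big\lvert\sum_na(n)\lambda_K(n)\Big\rvert^2\ll X^{1+\epsilon}\sum_n\abs{a(n)}^2,
\end{equation}
where $W_K$ is the difference of two smoothed counts of orders in $K$. The zeta function of these orders has poles at $s=1/2$ and $s=1/3$. The two contributions from $s=1/2$ cancel exactly, much as certain main terms cancel in \cite{HBquad}. The residue at $s=1/3$ has the sign of $\zeta_K(2/3)$, which is negative under the GRH, and this makes $W_K$ positive when $D_K$ is small. With a wide enough smoothing, a saddle point argument shows that positivity persists for the other fields, up to a negligible error. We may then drop terms from \eqref{overviewid}.

Relation \eqref{overviewid} is exact only up to terms involving the shorter sums $\sum_na(hn)\lambda_K(n)$. As in \cite{HBquad}, we control these by showing that any admissible exponent can be lowered.

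\subsection{Prospects for improvement}
We do not determine $\cN(X,N)$ when $N$ is a power of $X$ somewhat larger than $X^{1/2}$. In particular, whether the bound $(XN)^\epsilon(X+N)$ always holds remains open. We have also not been able to remove the GRH from Theorem \ref{grhthm}. The proof requires information about $L(s,\rho_K)$ to the left of $s=2/3$, and the sum in \eqref{lsdef} might be concentrated on the exceptional set of a zero-density estimate.

\subsection{Conventions}
We write $s=\sigma+it$. The parameter $\epsilon>0$ is small, in particular in terms of the parameter $\delta$ fixed in Section \ref{sumsect}, and implied constants may depend on both. The notation $F\lee G$ means that $F\ll(XYN)^{C\epsilon}G$ for an absolute constant $C$, where those of $X,Y,N$ not under discussion are left out. For a finitely supported sequence $a$, we put
\begin{equation*}
\norm{a}^2=\sum_n\abs{a(n)}^2,\qquad a[K]=\sum_na(n)\lambda_K(n),\qquad a_h(n)=a(hn).
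\end{equation*}
If $a$ is supported on $n\ll N$, then $\sum_h\norm{a_h}^2\lee\norm{a}^2$ by the divisor bound. Finally, we set $\beta(h_1,h_2)=(h_1,h_2)/\sqrt{h_1h_2}$. For nonnegative $b$ supported on $h\ll N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gcdsum}
\sum_{h_1,h_2}\beta(h_1,h_2)b(h_1)b(h_2)\leq\sum_d\Big(\sum_l\frac{b(dl)}{\sqrt l}\Big)^2\lee\norm{b}^2.
\end{equation}

\section{Preliminaries}

Let $V(\Z)$ be the lattice of integral binary cubic forms, and let $V^*(\Z)$ consist of the forms whose middle coefficients are divisible by $3$. The Delone--Faddeev correspondence identifies $\mathrm{GL}_2(\Z)$-orbits on $V(\Z)$ with cubic rings, preserving discriminants and matching stabilisers with automorphism groups \cite[Section 2]{BST}. The same holds over $\Z_p$.

Let $R$ be a cubic ring with form $f$. We let $\lambda_R(p)$ be one less than the number of zeros of $f$ in $\mathbb P^1(\mathbb F_p)$. Thus $\abs{\lambda_R(p)}\leq2$ unless $p\mid f$, in which case $\lambda_R(p)=p$. We let $\tau_R(p)=1$ if $f$ modulo $p$ is zero or has a triple root, and $\tau_R(p)=0$ otherwise. Both functions are extended multiplicatively to squarefree $m$, and we write $\lambda_m,\tau_m$ when regarding them as functions of $R$. For a maximal order, $\lambda_{\cO_K}(m)=\lambda_K(m)$. From now on, $m$ is squarefree and coprime to $6$.

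\subsection{Suborders}
Let $K$ be an \'etale cubic algebra over $\Q$. Datskovsky and Wright \cite[Theorem 6.1]{DW} proved that
\begin{equation}\label{etadef}
\eta_K(s):=\sum_{R\subseteq\cO_K}[\cO_K:R]^{-2s}=\zeta(2s)\zeta(6s-1)\frac{L(2s,\rho_K)}{L(4s,\rho_K)}.
\end{equation}
We need weighted forms of the Euler factors. Put $x=p^{-2s}$. Given a cubic \'etale algebra over $\Q_p$ and $\phi\in\{1,\lambda,\tau\}$, let $E_\phi$ be the sum of $\phi_R(p)x^j$ over all its orders $R$, where $p^j$ is the index of $R$.

\begin{lemma}\label{locallemma}
Let $\Pi=(1-x)^{-1}(1-px^3)^{-1}$, and write $l=\lambda_K(p)$. Then $E_\phi/\Pi$ is given by the following table.
\begin{equation*}
\begin{array}{l|ccc}
&\phi=1&\phi=\lambda&\phi=\tau\\ \hline
\text{unramified}&1+lx+x^2&l+x+px^2&x^2+px^3+plx^4\\
\text{partially ramified}&1+x&1+px^2&x+px^3\\
\text{totally ramified}&1&px^2&1
\end{array}
\end{equation*}
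\end{lemma}

\begin{proof}
The first column is \eqref{etadef}. The orders whose form is divisible by $p$ are the rings $\Z_p+pR'$, so their generating function is $x^2E_1$.

By \cite[Sections 3 and 9]{BST}, an order $R$ has $1+\lambda_R(p)$ suborders of index $p$. A nonmaximal order has exactly one overorder of index $p$, unless it equals some $\Z_p+pR'$, when it has $1+\lambda_{R'}(p)$. Counting inclusions of index $p$ in two ways gives
\begin{equation*}
x(E_1+E_\lambda)=(E_1-1-x^2E_1)+x^2(E_1+E_\lambda).
\end{equation*}
Hence $(1-x)(E_1-xE_\lambda)=1$, which yields the second column.

By \cite[Lemma 5.4]{Ahl}, the orders whose form is nonzero modulo $p$ and has a triple root have generating function $\Pi$ times
\begin{equation*}
x^3\big(p-x+l(px-1)\big),\qquad x\big(1-x+(p-1)x^2\big),\qquad 1-x^2
\end{equation*}
in the three respective cases. Adding $x^2E_1$ gives the last column.
\end{proof}

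Define $\ell_K(m,s)=\prod_{p\mid m}E_\lambda/E_1$, so that
\begin{equation}\label{elldef}
\sum_{R\subseteq\cO_K}\frac{\lambda_R(m)}{[\cO_K:R]^{2s}}=\eta_K(s)\ell_K(m,s).
\end{equation}
Lemma \ref{locallemma} shows that $\ell_K(p,s)$ is holomorphic for $\sigma>0$, and that
\begin{equation}\label{ellbound}
\ell_K(p,s)=\lambda_K(p)+\cO\big(p^{-2\sigma}+p^{1-4\sigma}\big)\qquad(\sigma\geq1/4).
\end{equation}

The GRH enters only through the standard bound \cite[Theorem 5.19]{IK}
\begin{equation}\label{grhbound}
\log L(s,\rho_K)\ll\big(\log(D_K(\abs t+3))\big)^{9/10}\qquad(\sigma\geq0.56),
\end{equation}
for cubic fields $K$. Here the logarithm is holomorphic, and real on the real axis.

\subsection{Shintani zeta functions}
For a $\mathrm{GL}_2(\Z/m\Z)$-invariant function $\Phi$ on $V(\Z/m\Z)$, let
\begin{equation*}
\xi^\pm(s,\Phi)=\sum_{\substack{f\in\mathrm{GL}_2(\Z)\backslash V(\Z)\\ \pm\Disc(f)>0}}\frac{\Phi(f)}{\#\mathrm{Stab}(f)}\abs{\Disc(f)}^{-s},
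\end{equation*}
and define $\xi^{*\pm}(s,\Phi)$ in the same way with $V^*(\Z)$. We use the following facts, which go back to Shintani \cite{Shintani}; see \cite[Theorem 2.4]{BTT}. The series converge absolutely for $\sigma>1$. They continue meromorphically, with polynomial growth in vertical strips and at most simple poles at $s=1$ and $s=5/6$. Furthermore,
\begin{equation}\label{shintanife}
\begin{pmatrix}\xi^+(1-s,\Phi)\\ \xi^-(1-s,\Phi)\end{pmatrix}
=m^{4s}\frac{3^{6s-2}}{2\pi^{4s}}\Gamma(s)^2\Gamma\big(s-\tfrac16\big)\Gamma\big(s+\tfrac16\big)
\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}
\begin{pmatrix}\xi^{*+}(s,\widehat\Phi)\\ \xi^{*-}(s,\widehat\Phi)\end{pmatrix},
\end{equation}
where $\widehat\Phi$ is the finite Fourier transform, normalised by the factor $m^{-4}$.

For $\Phi=\lambda_m$, we have $\widehat{\lambda_m}=\tau_m/m$ by \cite[Proposition 1]{TT}. The residues are
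\begin{equation}\label{residues}
\mathop{\mathrm{Res}}_{s=1}\xi^\pm(s,\lambda_m)=\frac{A^\pm}{m}+\frac{\pi^2}{24},\qquad
\mathop{\mathrm{Res}}_{s=5/6}\xi^\pm(s,\lambda_m)=\frac{C^\pm}{m^{1/3}},
\end{equation}
with absolute constants $A^\pm,C^\pm$; see \cite[Theorem 2.4]{BTT} and \cite[Section 7.1.1]{Ahl}.

\section{Self-duality and reducible rings}

\subsection{The functional equation}
Set $\xi(s,m)=\sqrt3\,\xi^+(s,\lambda_m)+\xi^-(s,\lambda_m)$ and
\begin{equation*}
\gamma(s)=\Big(\frac{432}{\pi^4}\Big)^{s/2}\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac s2+\frac12\Big)\Gamma\Big(\frac s2-\frac1{12}\Big)\Gamma\Big(\frac s2+\frac1{12}\Big).
\end{equation*}
The case $m=1$ of the next result is due to Ohno and Nakagawa \cite{Ohno,Nakagawa}. Weighted reflection identities of the kind used in its proof are developed in \cite{OD}.

\begin{prop}\label{selfdual}
We have
\begin{equation*}
\gamma(1-s)\xi(1-s,m)=m^{2s-1}\gamma(s)\xi(s,m).
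\end{equation*}
\end{prop}

\begin{proof}
It is enough to prove that
\begin{equation}\label{twistedON}
\xi^{*+}(s,\tau_m)=(27m^2)^{-s}\xi^-(s,\lambda_m),\qquad\xi^{*-}(s,\tau_m)=3(27m^2)^{-s}\xi^+(s,\lambda_m).
\end{equation}
Indeed, \eqref{shintanife} then shows that $\xi(1-s,m)$ equals $m^{2s-1}\xi(s,m)$ multiplied by
\begin{equation*}
\frac{3^{3s-3/2}}{2\pi^{4s}}\Gamma(s)^2\Gamma\big(s-\tfrac16\big)\Gamma\big(s+\tfrac16\big)\big(\sin2\pi s+\sqrt3\sin\pi s\big)=\frac{\gamma(s)}{\gamma(1-s)},
\end{equation*}
where we have used the duplication and reflection formulae.

For an integer $D\neq0$, let $M_D$ be the Galois module $\Z/3\Z$ twisted by the character of $\Q(\sqrt D)$. Its Tate dual is $M_{-3D}$. Over $\Q$ or a completion $\Q_v$, the cubic \'etale algebras with discriminant in the square class of $D$ correspond to classes in $H^1(M_D)$, up to sign. A sum over such algebras with weight $1/\#\mathrm{Aut}$ is a sum over $H^1(M_D)$ with weight $1/(2\#H^0(M_D))$.

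Give each point of $H^1(\Q_v,M_D)$ the mass $1/\#H^0(\Q_v,M_D)$, and define Fourier transforms by the Tate pairing. If $g_v$ is the indicator function of the unramified classes for almost all $v$, then Poisson summation \cite[Section 2]{AO} reads
\begin{equation}\label{poisson}
\frac1{\#H^0(\Q,M_D)}\sum_{c\in H^1(\Q,M_D)}\prod_vg_v(c)=\frac1{\#H^0(\Q,M_{-3D})}\sum_{c\in H^1(\Q,M_{-3D})}\prod_v\widehat{g_v}(c).
\end{equation}
Let $g_{p,D}(c;\phi)$ be the sum of $\phi_R(p)$ over the orders $R$ in the local algebra attached to $c$ which satisfy $v_p(\Disc R)=v_p(D)$. Let $g^*_{p,D}$ be the same sum restricted to orders with form in $V^*(\Z_p)$, which is no restriction unless $p=3$. O'Dorney's local reflection theorem \cite[Section 5]{OD} states that $g_{p,D}(\cdot\,;1)$ has Fourier transform $g^*_{p,-27D}(\cdot\,;1)$ for every $p$. We claim that, for $p\geq5$,
\begin{equation}\label{localclaim}
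g_{p,D}(\cdot\,;\lambda)\quad\text{has Fourier transform}\quad g_{p,-27p^2D}(\cdot\,;\tau).
\end{equation}

If $v_p(D)$ is odd, then the local groups $H^0$ and $H^1$ vanish, and the only algebra is partially ramified. The claim is then the relation $E_\tau=xE_\lambda$ from Lemma \ref{locallemma}.

Suppose that $v_p(D)$ is even. On either local group $H^1$, let $e_0$ be the indicator function of the unramified classes, and let $e_1=\#H^0\cdot\mathbf 1_{\{0\}}-e_0$ and $e_2=1-e_0$. Thus $e_1$ takes the value $\lambda_K(p)$, and $e_2$ detects total ramification. The unramified subgroups have mass one and are exact annihilators of each other. Hence the Fourier transform fixes $e_0$ and interchanges $e_1$ and $e_2$. As totally ramified algebras have discriminant of valuation two, Lemma \ref{locallemma} shows that the generating functions of $g_{p,D}(\cdot\,;\lambda)$ and $g_{p,D}(\cdot\,;\tau)$, with respect to $x^{v_p(D)/2}$, are
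\begin{equation*}
\Pi\big((x+px^2)e_0+e_1+px^3e_2\big)\qquad\text{and}\qquad x\Pi\big((x+px^2)e_0+px^3e_1+e_2\big).
\end{equation*}
This proves \eqref{localclaim}.

Now apply \eqref{poisson} with $\phi=\lambda$ for $p\mid m$, with $\phi=1$ for $p\nmid m$, and with $g_\infty=1$. Note that $\widehat{g_\infty}$ is $1/3$ for $D>0$ and $1$ for $D<0$. The left-hand side counts the forms of discriminant $D$ with weight $\lambda_m$. The right-hand side is $\widehat{g_\infty}$ times the count of dual forms of discriminant $-27m^2D$ with weight $\tau_m$. Every dual form in the support of $\tau_m$ has discriminant divisible by $27m^2$, so summing over $D$ gives \eqref{twistedON}.
\end{proof}

\subsection{Removing the reducible rings}
Sorting rings according to their algebra, and using \eqref{elldef}, we may write
\begin{equation}\label{decomp}
\xi(s,m)=\sum_{K\text{ a field}}c_KD_K^{-s}\eta_K(s)\ell_K(m,s)+\xi^{\red}(s,m),
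\end{equation}
where $c_K\in\{1/\sqrt3,1,\sqrt3\}$. The term $\pi^2/24$ in \eqref{residues} does not decay with $m$. We now show that it comes entirely from $\xi^{\red}$.

\begin{lemma}\label{redlemma}
The function $\xi^{\red}(s,m)$ continues to $\sigma>1/2$, with polynomial growth in $t$. Its only pole there is simple, lies at $s=1$, and has residue $(\sqrt3+1)\pi^2/24$. On the line $\sigma=1/2+\epsilon$,
\begin{equation*}
\sum_{m\leq Y}\abs{\xi^{\red}(s,m)}^2\lee Y(1+\abs t).
\end{equation*}
\end{lemma}

\begin{proof}
The reducible algebras are $\Q\times\Q(\sqrt d)$, with $d$ a fundamental discriminant, and $\Q^3$, which we attach to $d=1$. We may give all of them the weight $1/2$, since the term $d=1$ is holomorphic and $\ll m^\epsilon$ for $\sigma\geq1/2+\epsilon$.

By Lemma \ref{locallemma}, the Euler factor of \eqref{elldef} at $p$ has the form $c_0+c_1\chi_d(p)+c_2\chi_d(p)^2$, with $c_j$ independent of $d$. We always have $c_j\ll1$, and for $p\nmid m$ the numbers $c_0-1,c_1,c_2$ are $\ll p^{-2\sigma}$. Multiplying out, we obtain a linear combination of the series
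\begin{equation}\label{quadseries}
\sum_{\pm d>0}\chi_d(ru^2)\abs d^{-s},\qquad ru\text{ squarefree},
\end{equation}
with coefficients $\ll(mru)^{\epsilon/2}\big((ru,m)/ru\big)^{1+2\epsilon}$.

Separate the power of $2$ in $d$, and detect the class of the odd part modulo $8$ by characters. This expresses \eqref{quadseries} as a bounded combination of quotients $L(s,\psi)/L(2s,\psi^2)$, with $\psi$ a real character modulo $8ru$. Therefore, \eqref{quadseries} is $\ll(ru)^{\epsilon/2}\mathcal L_r(s)$, where $\mathcal L_r(s)$ is the sum of $\abs{L(s,\psi)}$ over the real primitive $\psi$ whose conductor has the same odd part as $r$. Consequently,
\begin{equation*}
\xi^{\red}(s,m)\ll m^{4\epsilon}\Big(1+\sum_r\frac{(r,m)}{r^{1+\epsilon}}\mathcal L_r(s)\Big).
\end{equation*}
Away from $s=1$, we have $\sum_{r\leq Z}\mathcal L_r(s)^4\ll(Z(1+\abs t))^{1+\epsilon/4}$ by \cite[Theorem 2]{HBquad}. This gives the continuation. Combined with the Cauchy--Schwarz inequality and the bound $\sum_{m\leq Y}(r,m)\ll Yr^{\epsilon/4}$, it also gives the mean square estimate.

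It remains to find the residue. The fundamental discriminants of a given sign have density $3/\pi^2$. Among them, the values $\chi_d(p)=1,-1,0$ occur in the proportion $\frac12:\frac12:y$, with $y=1/p$, independently for distinct primes. At $s=1$, Lemma \ref{locallemma} shows that $E_1$ and $E_\lambda$ have the same mean, namely
\begin{equation*}
\frac{1+y+y^2+y^3+y^4}{(1+y)(1-y^2)(1-y^5)}=(1-y^2)^{-2}.
\end{equation*}
Each sign thus contributes $\frac12\cdot\frac3{\pi^2}\zeta(2)^2=\pi^2/24$.
\end{proof}

\section{A summation formula}\label{sumsect}

From now on, $K$ denotes a cubic field. Fix $0<\delta<1/10$. For $N\geq1/2$, we say that a sequence has \emph{length} $N$ if it is supported on the squarefree integers coprime to $6$ in $[N,N+N^{1-\delta}]$. Let $\Delta(Y,N)$ be the least constant such that
\begin{equation*}
\sum_{D_K\leq Y}\abs{a[K]}^2\leq\Delta(Y,N)\norm a^2
\end{equation*}
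for all $a$ of length $N$. Splitting a general sequence according to $(n,6)$, and into $\cO(N^\delta)$ intervals, we find that
\begin{equation}\label{reduction}
\cN(X,N)\ll N^\delta\sup_{1\leq N'\leq N}\Delta(X,N').
\end{equation}

Let $a$ have length $N\geq1$, with $\norm a=1$. Then $a_h$ has length $N/h$ for $h\leq2N$, and vanishes for larger $h$. We take parameters
\begin{equation*}
X\geq N^2,\qquad X^*=N^4/X,\qquad0\leq Q\leq\epsilon\log X.
\end{equation*}
Given $n_1$ and $n_2$, write $g=(n_1,n_2)$ and $m=n_1n_2/g^2$. We define
\begin{equation*}
S_K(a,b;s)=\sum_{n_1,n_2}a(n_1)\overline{b(n_2)}w_g(s)\ell_K(m,s),\qquad w_g(s)=\prod_{p\mid g}4\big(1+p^{2-4s}\big).
\end{equation*}
The weight $w_g$ serves as a self-dual majorant for $\lambda_R(g)^2$. Finally, put $a^s(n)=a(n)(n/N)^{2s-1}$ and $\Psi_K(s)=e^{Q(s-1/2)^2}\gamma(s)\eta_K(s)$, and set
\begin{align*}
P_K&=\frac1{2\pi i}\int_{(2)}\Psi_K(s)\Big(\frac X{D_K}\Big)^sS_K(a,a;s)\,ds,\\
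P_K^*&=\frac1{2\pi i}\int_{(2)}\Psi_K(s)\frac X{N^2}\Big(\frac{X^*}{D_K}\Big)^sS_K(a^s,a^{\bar s};s)\,ds.
\end{align*}

\begin{prop}\label{sumprop}
Unconditionally, we have
\begin{equation*}
\sum_Kc_K(P_K-P_K^*)\lee X.
\end{equation*}
\end{prop}

\begin{proof}
Fix $n_1$ and $n_2$, and consider
\begin{equation}\label{oddint}
\frac1{2\pi i}\int_{(2)}e^{Q(s-1/2)^2}\gamma(s)w_g(s)\xi(s,m)\big(X^s-X^{1-s}(n_1n_2)^{2s-1}\big)\,ds.
\end{equation}
Since $w_g(1-s)=g^{4s-2}w_g(s)$, Proposition \ref{selfdual} shows that the integrand changes sign under $s\mapsto1-s$. Moving to the line $\sigma=-1$, we conclude that \eqref{oddint} is the sum of the residues at $s=1$ and $s=5/6$.

Now insert \eqref{decomp}, and move the integral involving $\xi^{\red}$ to $\sigma=1/2+\epsilon$. By \eqref{residues} and Lemma \ref{redlemma}, the part of \eqref{oddint} coming from fields is
\begin{equation*}
\lee\frac Xm+\frac{X^{5/6}}{m^{1/3}}+X^{1/2}\int_{-\infty}^\infty\abs{\xi^{\red}(1/2+\epsilon+it,m)}e^{-\abs t}\,dt.
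\end{equation*}
Multiplying this part by $a(n_1)\overline{a(n_2)}$ and summing produces $\sum_Kc_K(P_K-P_K^*)$. As $m^{-1/2}=\beta(n_1,n_2)$ and $m\leq4N^2$, the first two terms contribute $\lee X+X^{5/6}N^{1/3}$ by \eqref{gcdsum}. In the third term, we fix $g$ and apply the Cauchy--Schwarz inequality and Lemma \ref{redlemma}, obtaining $\lee X^{1/2}N\sum_g\norm{a_g}^2$. All of these bounds are $\lee X$.
\end{proof}

\subsection{Separating the shorter sums}
Define $r_K(h_1,h_2;s)$ multiplicatively on pairs of squarefree integers by
\begin{align*}
r_K(p,1;s)=r_K(1,p;s)&=\ell_K(p,s)-\lambda_K(p),\\
r_K(p,p;s)&=w_p(s)-\lambda_K(p)^2-2\lambda_K(p)r_K(p,1;s).
\end{align*}
Comparing local factors, we see that
\begin{equation*}
S_K(a,b;s)=\sum_{h_1,h_2}r_K(h_1,h_2;s)\,a_{h_1}[K]\,\overline{b_{h_2}[K]}.
\end{equation*}
Accordingly, $P_K-P_K^*=\sum_{h_1,h_2}T_K(h_1,h_2)$, where $T_K(h_1,h_2)$ is the integral
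\begin{equation}\label{Tdef}
\frac1{2\pi i}\int_{(2)}\Psi_K(s)r_K(h_1,h_2;s)\Big\{\Big(\frac X{D_K}\Big)^sa_{h_1}[K]\overline{a_{h_2}[K]}-\frac X{N^2}\Big(\frac{X^*}{D_K}\Big)^s(a^s)_{h_1}[K]\overline{(a^{\bar s})_{h_2}[K]}\Big\}\,ds.
\end{equation}
The expression in braces vanishes at $s=1/2$. By \eqref{etadef}, the integrand is therefore holomorphic for $\sigma>1/3$. To estimate it, we put
\begin{equation*}
\theta(y,h)=\min\big(1,h^{2/3}y^{-1/6}\big),\qquad\cE(h,Z)=\sup_{1\leq Y\leq Z}Y^{-1/2}\theta(X^*/Y,h)\Delta(Y,N/h),
\end{equation*}
with $\cE(h,Z)=0$ when $Z<1$.

\begin{lemma}\label{Tlemma}
Assume the GRH, and let $Z\leq X^2$. Then,
\begin{equation*}
\sum_{D_K\leq Z}\abs{T_K(h_1,h_2)}\lee X^{1/2}\beta(h_1,h_2)\big(\cE(h_1,Z)\cE(h_2,Z)\big)^{1/2}\norm{a_{h_1}}\norm{a_{h_2}}.
\end{equation*}
The same bound holds unconditionally if $\theta$ is replaced by $1$.
\end{lemma}

\begin{proof}
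Write $\beta=\beta(h_1,h_2)$, and suppose that $h_1\leq h_2$. We restrict to a range $Y/2<D_K\leq Y$ with $Y\leq Z$, and set $y=X^*/Y$. We bound
\begin{equation}\label{coeff}
e^{\abs t}\,\abs{\Psi_K(s)r_K(h_1,h_2;s)}\Big(\Big(\frac X{D_K}\Big)^\sigma+\frac X{N^2}\Big(\frac{X^*}{D_K}\Big)^\sigma\Big)
\end{equation}
on two different lines.

On $\sigma=1/2+\epsilon$, the estimate \eqref{ellbound} gives $r_K\lee\beta^2$. Hence \eqref{coeff} is $\lee(X/Y)^{1/2}\beta^2$, unconditionally. On $\sigma=1/3+\epsilon$, we instead have $r_K\lee(h_1h_2)^{1/3}\beta^{4/3}$. By \eqref{grhbound}, the quantity \eqref{coeff} is then $\lee(X/Y)^{1/2}y^{-1/6}(h_1h_2)^{1/3}\beta$.

If $h_2\leq y^{1/4}$, we use the second line. Otherwise, we use the first, noting that $\theta(y,h_2)=1$ and
\begin{equation*}
\beta^2\leq h_1/h_2\leq\min\big(1,h_1y^{-1/4}\big)\leq\theta(y,h_1).
\end{equation*}
In both cases, \eqref{coeff} is $\lee(X/Y)^{1/2}\beta\big(\theta(y,h_1)\theta(y,h_2)\big)^{1/2}$ on the chosen line. The sequence $(a^s)_h$ has length $N/h$ and norm $\ll\norm{a_h}$. The lemma now follows from the Cauchy--Schwarz inequality in $K$.
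\end{proof}

\subsection{Bounding the large discriminants}
By positivity, the fields of large discriminant are controlled by those of small discriminant.

\begin{prop}\label{largeprop}
Assume the GRH, and let $Z=X^*X^\epsilon$. Then,
\begin{equation*}
\sum_{Z<D_K\leq X}\abs{a[K]}^2\lee X+X^{1/2}\max_{h\leq2N}\cE(h,Z).
\end{equation*}
The same bound holds unconditionally if $\theta$ is replaced by $1$.
\end{prop}

\begin{proof}
Take $Q=0$, and let $k(y)=\frac1{2\pi i}\int_{(2)}\gamma(s)y^s\,ds$. This is a multiplicative convolution of positive functions, so it is positive. As $y\to\infty$, it grows like $y^{1/6}$, because of the pole of $\gamma$ at $s=1/6$. Thus $k(y)\gg1$ for $y\geq1$.

Let $w_R(p)$ be $4+4p^2$ if the form of $R$ is divisible by $p$, and $4$ otherwise, and extend multiplicatively. Its local generating function is $w_p(s)E_1$, whence
\begin{equation*}
P_K=\sum_{R\subseteq\cO_K}k\Big(\frac X{\abs{\Disc R}}\Big)\sum_{n_1,n_2}a(n_1)\overline{a(n_2)}w_R(g)\lambda_R(m).
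\end{equation*}
The inner sum equals
\begin{equation*}
\sum_h\prod_{p\mid h}\big(w_R(p)-\lambda_R(p)^2\big)\,\Big\lvert\sum_na_h(n)\lambda_R(n)\Big\rvert^2,
\end{equation*}
in which every term is nonnegative. So $P_K\geq0$ for all $K$. Keeping only $R=\cO_K$ and $h=1$, we also see that $P_K\gg\abs{a[K]}^2$ when $D_K\leq X$.

Moving the contour far to the right shows that $\sum_{D_K>Z}\abs{P_K^*}\ll1$. The terms with $D_K\leq Z$ in Proposition \ref{sumprop} are bounded by Lemma \ref{Tlemma} and \eqref{gcdsum}, and the result follows.
\end{proof}

\section{The large sieve without the GRH}

We estimate the dual sum by raising it to a power, a device also used in \cite{HBcub}. We then use the positivity of Rankin--Selberg coefficients, as in \cite{BTZ,PT}.

\begin{lemma}\label{holderlemma}
Unconditionally, $\Delta(Y,N)\lee Y^{3/4}N+Y^{3/2}$.
\end{lemma}

\begin{proof}
Let $\lambda_K'$ be the completely multiplicative function which agrees with $\lambda_K$ at primes. If $a$ has length $N$ and $\norm a=1$, then
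\begin{equation*}
a[K]^4=\sum_{n\leq M}b(n)\lambda'_K(n),\qquad M=(3N)^4,
\end{equation*}
where $\norm b\lee1$ and $b$ is supported on fifth-power-free integers.

Let $c_{K,K'}(n)$ be the coefficients of $L(s,\rho_K\otimes\rho_{K'})$. Its Euler factor at $p$ is $\exp\big(\sum_jt_j(K,K')p^{-js}/j\big)$, where $t_j$ is the mean of $\mathrm{tr}\rho_K\cdot\mathrm{tr}\rho_{K'}$ over the coset $\mathrm{Frob}_p^jI_p$ of the inertia group. As matrices in $(K,K')$, the $t_j$ are Gram matrices, and $t_1-\lambda_K(p)\lambda_{K'}(p)$ is a covariance matrix. By the Schur product theorem, $c_{K,K'}(n)$ is positive semidefinite. For fifth-power-free $n$, it remains so after subtracting $24^{-\omega(n)}\lambda_K'(n)\lambda'_{K'}(n)$, where $\omega(n)$ is the number of primes dividing $n$. Hence, for any numbers $u_K$ indexed by $\cF(Y)$,
\begin{equation}\label{dualsum}
\sum_{\substack{n\leq M\\ n\text{ fifth-power-free}}}\Big\lvert\sum_Ku_K\lambda_K'(n)\Big\rvert^2\lee\sum_{K,K'}u_K\overline{u_{K'}}\sum_nc_{K,K'}(n)e^{-n/M}.
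\end{equation}

For $K=K'$, the last sum is $\lee M$. For $K\neq K'$, the representation $\rho_K\otimes\rho_{K'}$ has no trivial constituent and factors through a supersolvable group. Its $L$-function is thus entire, and its conductor is at most $Y^4$. Mellin inversion and the convexity bound on $\sigma=\epsilon$ show that the sum is then $\lee Y^2$.

It follows that \eqref{dualsum} is $\lee(M+Y^3)\sum_K\abs{u_K}^2$. By duality, $\sum_{D_K\leq Y}\abs{a[K]}^8\lee N^4+Y^3$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncondthm}]
Let $X\geq N^{8/3}$, so that $Z=X^*X^\epsilon\lee N^{4/3}$. By Lemma \ref{holderlemma}, the fields with $D_K\leq Z$ contribute $\lee N^2$ to $\Delta(X,N)$. With $\theta=1$, the same lemma gives $\cE(h,Z)\lee Z^{1/4}N+Z\lee N^{4/3}$. Proposition \ref{largeprop} now yields
\begin{equation*}
\Delta(X,N)\lee X+X^{1/2}N^{4/3}\ll X.
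\end{equation*}
Since $\Delta$ increases with $X$, we have $\Delta(X,N)\lee X+N^{8/3}$ in all ranges. The theorem follows from \eqref{reduction}, as $\delta$ is arbitrary.
\end{proof}

\section{The large sieve under the GRH}

Throughout this section, we assume the GRH for cubic fields. Let
\begin{equation*}
B(Y,N)=Y^{1/3}N^{4/3-\delta/6}+Y^{1/2}N+YN^{-\delta/2}.
\end{equation*}
The middle term dominates for $N^{2-\delta}\leq Y\leq N^{2+\delta}$. Let $\alpha$ be the least number with $\alpha\geq\delta/2$ such that
\begin{equation}\label{hyp}
\Delta(Y,N)\lee N^\alpha B(Y,N)\qquad(Y\geq1,\ N\geq1/2)
\end{equation}
for every $\epsilon$. By the trivial bound $\Delta(Y,N)\lee YN$, this number exists and $\alpha\leq2$.

Our goal is to show that $\alpha=\delta/2$. We suppose that this is false, and put
\begin{equation*}
c=\alpha-\delta/2>0,\qquad\kappa=c\delta/40.
\end{equation*}
We shall prove \eqref{hyp} with $\alpha-\kappa/4$ in place of $\alpha$. For this purpose, we may assume that $N$ is large.

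We will twice use the following estimate. For $Y\lee N^{2+\delta}$ and $h\geq1$,
\begin{equation}\label{Bbound}
Y^{-1/2}\theta(N^{2-\delta}/Y,h)\,(N/h)^\alpha B(Y,N/h)\lee N^{1+\alpha}h^{-c}.
\end{equation}
Indeed, after multiplication by $Y^{-1/2}\theta(N^{2-\delta}/Y,h)$, the three terms of $B(Y,N/h)$ are $\lee Nh^{-2/3+\delta/6}$, $Nh^{-1}$ and $Nh^{\delta/2}$, respectively.

\subsection{Positivity of the weights}\label{possect}
In this subsection and the next, we take
\begin{equation*}
X=N^{2+\delta},\qquad X^*=N^{2-\delta},\qquad Q=\epsilon^2\log N.
\end{equation*}
The weight from \eqref{overviewid} is the real number
\begin{equation*}
W_K=\frac1{2\pi i}\int_{(2)}\Psi_K(s)\Big\{\Big(\frac X{D_K}\Big)^s-\frac X{N^2}\Big(\frac{X^*}{D_K}\Big)^s\Big\}\,ds.
\end{equation*}

\begin{lemma}\label{poslemma}
Let $N$ be sufficiently large. If $D_K\leq N^3$, then $W_K\geq-N^{-10}$. If $D_K\leq X/3$, then $W_K$ is positive and
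\begin{equation*}
W_K\gg N^{-\epsilon}(X/D_K)^{1/2}\theta(X^*/D_K,1).
\end{equation*}
\end{lemma}

\begin{proof}
All $o$-terms below refer to $N\to\infty$, and are uniform in $K$. Write $s=1/2+z$, and define
\begin{equation*}
H(z)=z\big(z+\tfrac16\big)\gamma\big(\tfrac12+z\big)\eta_K\big(\tfrac12+z\big),\qquad\varphi(v)=\frac1{2\pi i}\int_{(1)}H(z)e^{vz+Qz^2}\,dz.
\end{equation*}
Expressing the factors $1/z$ and $1/(z+1/6)$ as integrals, we obtain
\begin{equation}\label{Wformula}
W_K=\Big(\frac X{D_K}\Big)^{1/2}\int_{\log(X^*/D_K)}^{\log(X/D_K)}f(u)\,du,\qquad f(u)=\int_{-\infty}^ue^{(v-u)/6}\varphi(v)\,dv.
\end{equation}

Let $A=4/\epsilon$. By \eqref{etadef}, \eqref{grhbound} and the decay of $\gamma$, the function $H$ is holomorphic in the strip $-0.22\leq\Re z\leq A+1$, where it satisfies $\abs H\leq e^{o(Q)}$. It has no zeros in the part of this strip with $\abs{\Im z}\leq1$, and it is positive on the real axis. In this rectangle, we may thus write $H=e^\psi$, with $\psi=o(Q)$ real on the real axis. By Cauchy's estimates, $\psi'$ and $\psi''$ are also $o(Q)$ when $-0.21\leq\Re z\leq A+1/2$ and $\abs{\Im z}\leq1/2$.

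We first show that
\begin{equation}\label{saddle}
\varphi(v)=\exp\Big(-\frac{v^2}{4Q}+o(Q)\Big)>0\qquad\text{for }-2AQ\leq v\leq\frac{2Q}5.
\end{equation}
For such $v$, the function $F(z)=vz+Qz^2+\psi(z)$ has a real critical point $z_0=-v/(2Q)+o(1)$, and $F(z_0)=-v^2/(4Q)+o(Q)$. We move the contour to $\Re z=z_0$. For $\abs t\leq1/2$, we have $F(z_0+it)=F(z_0)-(1+o(1))Qt^2$. For $\abs t>1/2$, the integrand has modulus at most $\exp(F(z_0)+o(Q)-Qt^2)$. Therefore,
\begin{equation*}
\varphi(v)=(1+o(1))\frac{e^{F(z_0)}}{2\sqrt{\pi Q}},
\end{equation*}
which proves \eqref{saddle}.

For the two tails, we integrate along $\Re z=A$ and $\Re z=-1/5$, respectively. This gives
\begin{equation}\label{tails}
\int_{-\infty}^{-2AQ}\abs{\varphi(v)}\,dv\leq e^{-A^2Q+o(Q)}\leq N^{-15},\qquad\int_{2Q/5}^\infty e^{v/6}\abs{\varphi(v)}\,dv\leq e^{2Q/75+o(Q)}.
\end{equation}

We now bound $f$ from below. For $u<0$, we get $f(u)\geq-N^{-15}$ from \eqref{saddle} and \eqref{tails}. For $0\leq u\leq2Q/5$, the interval $-1\leq v\leq0$ contributes $e^{o(Q)}$ to $e^{u/6}f(u)$, and this outweighs the first tail. For $u>2Q/5$, the interval $Q/3-1\leq v\leq Q/3$ contributes $e^{Q/36+o(Q)}$. This outweighs both tails, because $1/36>2/75$. Altogether,
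\begin{equation*}
f(u)\geq N^{-\epsilon}e^{-u/6}\qquad(u\geq0).
\end{equation*}
The first assertion now follows from \eqref{Wformula}. If $D_K\leq X/3$, then the range of integration in \eqref{Wformula} contains $[u_0,u_0+1]$, where $u_0=\max(0,\log(X^*/D_K))$. As $e^{-u_0/6}=\theta(X^*/D_K,1)\geq N^{-1/3}$, the second assertion follows as well.
\end{proof}

\subsection{Integers without small prime factors}
When $a$ is supported on such integers, every $a_h$ with $h>1$ is substantially shorter than $a$.

\begin{prop}\label{roughprop}
Let $a$ have length $N$, and suppose that it is supported on integers with no prime factor $p\leq N^{\delta/20}$. Then, for $Y\leq N^{2+\delta}/3$,
\begin{equation*}
\sum_{D_K\leq Y}\abs{a[K]}^2\lee N^{\alpha-\kappa}B(Y,N)\norm a^2.
\end{equation*}
\end{prop}

\begin{proof}
Let $\norm a=1$ and $Z=XN^{20\epsilon}$. On the line $\sigma=1/2+1/\epsilon$, the factor $e^{Q(s-1/2)^2}$ has modulus at most $N$, and $S_K\ll N^2$. Hence,
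\begin{equation*}
\sum_{D_K>Z}\big(\abs{P_K}+\abs{P_K^*}\big)\ll N^3\sum_{D_K>Z}(X/D_K)^{1/\epsilon}\ll1.
\end{equation*}
Proposition \ref{sumprop} therefore remains true for the sum over $D_K\leq Z$.

By \eqref{hyp} and \eqref{Bbound}, we have $\cE(h,Z)\lee N^{1+\alpha}h^{-c}$. Moreover, $a_h=0$ for $1<h\leq N^{\delta/20}$. Lemma \ref{Tlemma} and \eqref{gcdsum} thus give
\begin{equation*}
\sum_{h_1h_2>1}\ \sum_{D_K\leq Z}\abs{T_K(h_1,h_2)}\lee X^{1/2}N^{1+\alpha-\kappa}.
\end{equation*}

For the remaining term, \eqref{Tdef} shows that
\begin{equation*}
W_K\abs{a[K]}^2-T_K(1,1)=\frac1{2\pi i}\int_{(2)}\Psi_K(s)\frac X{N^2}\Big(\frac{X^*}{D_K}\Big)^s\Big\{(a^s-a)[K]\,\overline{a^{\bar s}[K]}+a[K]\,\overline{(a^{\bar s}-a)[K]}\Big\}\,ds.
\end{equation*}
Once more, the expression in braces vanishes at $s=1/2$. As $a$ is supported on a short interval, we have $\norm{a^s-a}\ll\abs sN^{-\delta}$ on both lines used in the proof of Lemma \ref{Tlemma}. That proof then bounds the sum of these differences over $D_K\leq Z$ by $\lee X^{1/2}N^{1+\alpha-\delta}$.

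Since $X=X^{1/2}N^{1+\alpha-c}$ and $\kappa\leq\min(c,\delta)$, we conclude that
\begin{equation*}
\sum_{D_K\leq Z}c_KW_K\abs{a[K]}^2\lee X^{1/2}N^{1+\alpha-\kappa}.
\end{equation*}
By Lemma \ref{poslemma}, the negative terms on the left total $\cO(1)$. For $D_K\leq Y$, the same lemma gives
\begin{equation*}
W_K\gg N^{-\epsilon}X^{1/2}\min\big(Y^{-1/2},Y^{-1/3}N^{-1/3+\delta/6}\big)\geq\frac{X^{1/2}N^{1-\epsilon}}{B(Y,N)}.
\end{equation*}
The proposition follows.
\end{proof}

\subsection{Removing the small prime factors}
In the range where its first two terms dominate, $B(Y,N)$ grows at least linearly in $N$. This allows us to pull out a small divisor of $n$ without loss.

\begin{prop}\label{smallprop}
For $Y\leq N^{2+\delta/2}$, we have $\Delta(Y,N)\lee N^{\alpha-\kappa/2}B(Y,N)$.
\end{prop}

\begin{proof}
Let $a$ have length $N$. To each $n$ in its support, we attach a divisor $h(n)$ as follows. If the product of the primes $p\leq N^{\delta/20}$ dividing $n$ is at most $N^{\delta/20}$, then $h(n)$ is this product. Otherwise, $h(n)$ is a divisor of $n$ in $(N^{\delta/20},N^{\delta/10}]$, obtained by multiplying such primes one at a time.

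Let $b^{(h)}(n)=a(hn)$ when $h$ is the divisor attached to $hn$, and $b^{(h)}(n)=0$ otherwise. Then $b^{(h)}$ has length $N/h$, and $\sum_h\norm{b^{(h)}}^2=\norm a^2$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\abs{a[K]}^2=\Big\lvert\sum_h\lambda_K(h)b^{(h)}[K]\Big\rvert^2\lee\sum_hh\,\abs{b^{(h)}[K]}^2.
\end{equation*}

For $h\leq N^{\delta/10}$, we have $hB(Y,N/h)\ll B(Y,N)$. This is clear for the first two terms. For the third,
\begin{equation*}
h^{1+\delta/2}YN^{-\delta/2}\leq h^2Y^{1/2}N^{1-\delta/4}\leq Y^{1/2}N.
\end{equation*}
If $h>N^{\delta/20}$, we apply \eqref{hyp} to $b^{(h)}$, noting that $(N/h)^\alpha\leq N^{\alpha-\kappa}$. If $h\leq N^{\delta/20}$, then $Y\leq(N/h)^{2+\delta}/3$, and $b^{(h)}$ satisfies the hypothesis of Proposition \ref{roughprop}. In this case, $(N/h)^{\alpha-\kappa}\leq N^{\alpha-\kappa/2}$. Summing over $h$ completes the proof.
\end{proof}

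\begin{proof}[Proof of Theorem \ref{grhthm}]
We first extend Proposition \ref{smallprop} to larger discriminants. Let $X\geq N^{2+\delta/2}$ now be arbitrary, and let $X^*=N^4/X$ and $Z=X^*X^\epsilon$. For small $\epsilon$, we have $Z\leq N^2$. The fields with $D_K\leq Z$ are thus covered by Proposition \ref{smallprop}, and we treat the others by Proposition \ref{largeprop}.

Let $Y\leq Z$. From the definition of $\theta$,
\begin{equation*}
\theta(X^*/Y,h)\leq\big(1+(X/N^{2+\delta})^{1/6}\big)\theta(N^{2-\delta}/Y,h).
\end{equation*}
If $h\leq N^{\delta/8}$, then $Y\leq N^2\leq(N/h)^{2+\delta/2}$. Proposition \ref{smallprop} then improves the bound \eqref{hyp} for $\Delta(Y,N/h)$ by a factor $(N/h)^{-\kappa/2}\leq N^{-\kappa/4}$. If $h>N^{\delta/8}$, then the factor $h^{-c}$ in \eqref{Bbound} is at most $N^{-\kappa}$. In both cases, \eqref{Bbound} gives
\begin{equation*}
X^{1/2}\cE(h,Z)\lee X^{1/2}N^{1+\alpha-\kappa/4}\big(1+(X/N^{2+\delta})^{1/6}\big)\ll N^{\alpha-\kappa/4}B(X,N).
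\end{equation*}
We also have $X\leq N^{\alpha-c}B(X,N)$. Proposition \ref{largeprop} therefore shows that $\Delta(X,N)\lee N^{\alpha-\kappa/4}B(X,N)$.

We have now proved \eqref{hyp} in all ranges with the exponent $\alpha-\kappa/4\geq\delta/2$, contradicting the minimality of $\alpha$. Hence $\alpha=\delta/2$, and \eqref{reduction} yields
\begin{equation*}
\cN(X,N)\lee N^{3\delta/2}\big(X^{1/3}N^{4/3}+X^{1/2}N+X\big).
\end{equation*}
The middle term equals $(X^{1/3}N^{4/3})^{3/4}X^{1/4}$, so it may be omitted. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
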